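\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb{Z}_p}
\def\Q{\mathbb{Q}_p}
\def\G{\mathrm{GL}_2(\Q)}
\def\LA{\mathrm{LA}}
\def\RR{\mathcal{R}^+}
\def\EE{\mathcal{E}^+}
\def\CC{\mathcal{C}}
\def\an{\mathrm{an}}
\def\sm{\mathrm{sm}}
\def\val{\mathrm{val}}
\def\ra{\rightarrow}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{A short proof of Breuil's conjecture on the locally analytic vectors of crystabelian representations of $\G$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

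\begin{abstract}
Let $V$ be a $2$-dimensional irreducible, crystabelian and Frobenius semi-simple representation of $G_{\Q}$, and let $\mathrm{B}(V)$ be the associated unitary representation of $\G$. Breuil conjectured, and Liu proved, that $\mathrm{B}(V)_{\an}$ is an amalgamated sum of two locally analytic principal series. We give a short proof which avoids Colmez's description of locally analytic vectors by $(\varphi,\Gamma)$-modules. It rests on a $2\times2$ determinant of Amice transforms and on the exactness of passage to locally analytic vectors. The only input that depends on $p$-adic Hodge theory is the non-vanishing of $\mathrm{B}(V)$, and it is needed only for injectivity.
\end{abstract}

\tableofcontents

\section*{Introduction}
Let $p$ be a prime and let $L$ be a sufficiently large finite extension of $\Q$. Up to twist, the $2$-dimensional irreducible crystabelian $L$-linear representations of $G_{\Q}$ are the representations $V_{\alpha,\beta}$ of Hodge--Tate weights $(0,k-1)$, $k\geq2$, indexed by certain pairs of smooth characters of $\Q^\times$. The Frobenius semi-simple ones are those with $\alpha\neq\beta$. In \cite{BB10}, Berger and Breuil studied the corresponding unitary representation $\Pi=\mathrm{B}(V_{\alpha,\beta})$ of $\G$, which is the universal unitary completion of a locally algebraic principal series. This paper is about its subspace $\Pi_{\an}$ of locally analytic vectors.

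\subsection*{Breuil's conjecture and its earlier proofs}
The two orderings of $\alpha$ and $\beta$ give two locally analytic principal series $A(\alpha)$ and $A(\beta)$, with locally algebraic subrepresentations $\pi(\alpha)$ and $\pi(\beta)$. Both map to $\Pi_{\an}$, compatibly with the intertwining operator $I:\pi(\beta)\ra\pi(\alpha)$.

\begin{conjecture}[{\cite[Conjecture 5.3.7]{BB10}, \cite[Conjecture 0.2]{Liu}}]\label{conj}
For $\alpha\neq\beta$, the resulting map $A(\alpha)\oplus_{\pi(\beta)}A(\beta)\ra\Pi_{\an}$ is an isomorphism of topological representations.
\end{conjecture}

Injectivity follows from \cite[Corollaires 5.3.6, 5.4.3]{BB10}, so the real issue is surjectivity. Liu \cite{Liu} proved the conjecture for $p>2$. He identifies the dual of $\Pi$ with Colmez's module $D^\natural\boxtimes\mathbf{P}^1$, extends this identification to a map with values in $D_{\rig}\boxtimes\mathbf{P}^1$, and applies Colmez's description of locally analytic vectors \cite[Chapter V]{C10b}. His proof ends with a residue computation, which can be bypassed using the injectivity just mentioned \cite[Remark 4.11]{Liu}. Liu--Xie--Zhang \cite{LXZ} and Colmez \cite{C14} extended the result to trianguline representations, and Dospinescu \cite{D14} simplified the key d\'evissage of $D_{\rig}\boxtimes\mathbf{P}^1$. All these arguments start from the theory of \cite{C10b}. When $V$ comes from a modular form, there is also a geometric approach through completed cohomology, due to Pan \cite[\S7.3]{Pan}.

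We prove the following by working directly with functions on $\Z$.

\begin{theorem}[Theorem \ref{main}]
Conjecture \ref{conj} holds for every prime $p$, including the case $\alpha=\beta|x|$ where the smooth principal series are reducible.
\end{theorem}

\subsection*{The method}
Let $\Pi^+\subset\Pi$ be the closure of the image of the functions in $A(\alpha)$ and $A(\beta)$ which are supported on $\Z$. A continuous linear form $\mu$ on $\Pi^+$ has two Amice transforms $\mu_\alpha,\mu_\beta$, whose orders of growth add up to $k-1$. For two forms $\mu,\nu$, the intertwining operator forces
\[
\mu_\alpha\nu_\beta-\mu_\beta\nu_\alpha
\]
to vanish to order $k-1$ at almost all zeros of $\log(1+T)$. These zeros use up all the available growth, so the remaining factor is bounded. It follows that the dual of $\Pi^+$ is free of rank $2$ over the Iwasawa algebra of the unipotent group $\mat{1}{\Z}{0}{1}$. Cramer's rule then shows that every vector of $\Pi^+$ which is locally analytic for this group comes from $A(\alpha)\oplus A(\beta)$. Now $\Pi$ is the sum of $\Pi^+$ and one translate of it, and both are stable under the Iwahori subgroup. Surjectivity therefore follows from the exactness of $U\mapsto U_{\an}$. The same determinant also gives the kernel.

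Besides the definition of $\Pi$ and classical facts on $p$-adic analysis and smooth principal series, we quote two results. One is the general exactness theorem of Schneider and Teitelbaum (Theorem \ref{ST}). The other is the theorem of Berger and Breuil that $\Pi\neq0$ (Theorem \ref{BB}), which is an input to Liu's proof as well. Its proof uses $(\varphi,\Gamma)$-modules and we do not reprove it, but surjectivity does not depend on it.

Several ingredients have precedents. The relation between $\mu_\alpha$ and $\mu_\beta$ is a weak form of the one in \cite[\S5.1]{BB10}, and the rank $2$ statement is in substance contained in the description of $\Pi^\ast$ by Wach modules in that paper. Comparing zeros with growth to obtain a bounded function is a familiar device of Iwasawa theory: see Perrin-Riou \cite{PR94}, who applies it to a determinant, and Pollack \cite{Po03}. The Iwahori decomposition of a principal series is used in \cite{ST02a}. What is new here, as far as we know, is the direct proof of the rank $2$ statement and the deduction of Conjecture \ref{conj} from it. We do not treat the other trianguline representations covered by \cite{LXZ,C14}.

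\section*{Notation and conventions}
We normalize $\val(p)=1$ and $|p|=p^{-1}$. We fix an integer $k\geq2$ and \emph{distinct} smooth characters $\alpha,\beta:\Q^\times\ra L^\times$ such that $r_\alpha=-\val(\alpha(p))$ and $r_\beta=-\val(\beta(p))$ satisfy
\[
0<r_\beta\leq r_\alpha,\qquad r_\alpha+r_\beta=k-1.
\]
We also fix $m\geq1$ such that $\beta\alpha^{-1}$ is trivial on $1+p^m\Z$. Put $G=\G$ and
\[
u(x)=\mat{1}{-x}{0}{1},\qquad \tau(a)=\mat{1}{0}{0}{a},\qquad s=\mat{0}{1}{p}{0}.
\]
Let $K\subset\mathrm{GL}_2(\Z)$ be the Iwahori subgroup of matrices which are upper triangular modulo $p$. It contains $u(\Z)$ and is normalized by $s$.

We write $\LA$ for the space of locally analytic functions $\Z\ra L$, and $\LA_h$ for the Banach space of those which are analytic on each coset of $p^h\Z$. For $r\geq0$, $\CC^r$ is the Banach space of functions $\sum c_n\binom{z}{n}$ on $\Z$ with $(n+1)^r|c_n|\ra0$, normed by $\sup_n(n+1)^r|c_n|$. It contains $\LA$ as a dense subspace. Functions on $\Z$ are extended by zero to $\Q$. The continuous dual of $U$ is denoted by $U^\ast$. The Hahn--Banach theorem is available because $L$ is discretely valued.

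\section{Crystabelian representations of $\G$}
This section fixes the objects in the statement and records the facts that we quote.

\subsection{Principal series and the intertwining operator}
Put $\delta_\alpha(z)=(\beta\alpha^{-1})(z)|z|^{-1}z^{k-2}$. The locally analytic induction $A(\alpha)$ of $\alpha\otimes x^{k-2}\beta|x|^{-1}$ is the space of locally analytic $f:\Q\ra L$ having a convergent expansion
\begin{equation}\label{infty}
f(z)=\delta_\alpha(z)\sum_{n\geq0}a_nz^{-n}\qquad\text{for $|z|$ large},
\end{equation}
with the action
\[
\left(\mat{a}{b}{c}{d}f\right)(z)=\alpha(ad-bc)\,\delta_\alpha(a-cz)\,f\Big(\frac{dz-b}{a-cz}\Big).
\]
In particular $u(x)f=f(\cdot+x)$ and $\tau(a)f=\alpha(a)f(a\,\cdot)$. The group $K$ preserves $\Z$, while $s$ exchanges $\Z$ with its complement in $\mathbf{P}^1(\Q)$. Hence $\LA$ is $K$-stable and
\begin{equation}\label{decomp}
A(\alpha)=\LA\oplus s\LA.
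\end{equation}
The subrepresentation $\pi(\alpha)$ consists of the $f$ which are locally polynomial of degree $\leq k-2$ and have $a_n=0$ for $n\geq k-1$. It is the tensor product of $\mathrm{Sym}^{k-2}L^2$ with a smooth principal series. It is irreducible unless $\alpha=\beta|x|$, in which case its only nonzero proper quotient is $\mathrm{Sym}^{k-2}L^2\otimes(\beta\circ\det)$ (see \cite[\S4.5]{Bu97} and the appendix of \cite{ST01}). We define $\delta_\beta$, $A(\beta)$ and $\pi(\beta)$ by exchanging $\alpha$ and $\beta$.

The nonzero $G$-map $I:\pi(\beta)\ra\pi(\alpha)$ is given by $I(Pe)=P\,I^{\sm}(e)$, where $P$ is a polynomial of degree $\leq k-2$, $e$ is in the smooth principal series, and $I^{\sm}$ is the classical intertwining operator
\begin{equation}\label{inter}
I^{\sm}(e)(z)=\int_{\Q}(\beta\alpha^{-1})(x-z)|x-z|^{-1}e(x)\,dx.
\end{equation}
We use this formula only for $e$ compactly supported and $z$ outside the support, when the integral is a finite sum. By definition, $A(\alpha)\oplus_{\pi(\beta)}A(\beta)$ is the topological quotient of $A(\alpha)\oplus A(\beta)$ by $\{(-Ig,g):g\in\pi(\beta)\}$.

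\subsection{The unitary completion}
We recall the construction of \cite[\S4]{BB10}. Replacing local analyticity by $\CC^{r_\alpha}$-regularity in the definition of $A(\alpha)$ gives a Banach space representation
\begin{equation}\label{decompB}
B(\alpha)=\CC^{r_\alpha}\oplus s\,\CC^{r_\alpha}.
\end{equation}
The universal unitary completion of $\pi(\alpha)$ is the quotient of $B(\alpha)$ by a closed subrepresentation $L(\alpha)$ \cite[Th\'eor\`eme 4.3.1]{BB10}, and likewise for $\beta$. We set
\[
\Pi=\mathrm{B}(V_{\alpha,\beta})=B(\alpha)/L(\alpha).
\]
Let $i_\alpha:B(\alpha)\ra\Pi$ be the projection. Let $i_\beta:B(\beta)\ra\Pi$ be the projection to $B(\beta)/L(\beta)$ followed by the map induced by $I$. Both maps are continuous and $G$-equivariant, $i_\alpha(\pi(\alpha))$ is dense, and
\begin{equation}\label{compat}
i_\beta=i_\alpha\circ I\quad\text{on }\pi(\beta).
\end{equation}
We define $i:A(\alpha)\oplus A(\beta)\ra\Pi$ by $i(f,g)=i_\alpha(f)+i_\beta(g)$.

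\begin{theorem}[{\cite[\S1.1 and \S5.3]{BB10}}]\label{BB}
$\Pi\neq0$.
\end{theorem}

The following standard consequence is also noted in \cite[Lemma 4.8]{Liu}.

\begin{lemma}\label{alg}
The map $i_\alpha$ is injective on $\pi(\alpha)$. Neither $i_\alpha$ nor $i_\beta$ vanishes on $\LA$.
\end{lemma}
\begin{proof}
The image of $\pi(\alpha)$ is dense, hence nonzero. If it were a proper quotient, we would have $\alpha=\beta|x|$, so $k=2r_\beta+2>2$, and $\Pi$ would contain a twist of $\mathrm{Sym}^{k-2}L^2$. This is impossible, since $u(\Q)$ has unbounded orbits on that space and $\Pi$ is unitary. As $I\neq0$, it follows from (\ref{compat}) that $i_\beta$ is nonzero on $A(\beta)$. The last assertion now follows from (\ref{decomp}).
\end{proof}

\subsection{Locally analytic vectors}
Let $H$ be a compact $p$-adic Lie group. A Banach space representation $U$ of $H$ is \emph{admissible} if $U^\ast$ is finitely generated over the noetherian ring $L\otimes_{\mathcal{O}_L}\mathcal{O}_L[[H]]$ \cite[\S3]{ST02b}. The space $U_{\an}$ of vectors with locally analytic orbit map carries the topology induced from the space of locally analytic functions $H\ra U$. It does not change when $H$ is replaced by an open subgroup.

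\begin{theorem}[{\cite[Theorem 7.1]{ST03}}]\label{ST}
If $U$ is admissible, then $U_{\an}$ is of compact type. The functor $U\mapsto U_{\an}$ is exact on admissible representations. In particular, it preserves surjections.
\end{theorem}

Since $A(\alpha)$ and $A(\beta)$ are locally analytic representations of compact type, $i$ is a continuous map into $\Pi_{\an}$. By (\ref{compat}) it factors through $A(\alpha)\oplus_{\pi(\beta)}A(\beta)$, and this is the map of Conjecture \ref{conj}.

\subsection{Amice transformation}
Let $\RR\subset L[[T]]$ be the ring of series converging on the open unit disc, and put $t=\log(1+T)$. The subring $\EE=\mathcal{O}_L[[T]][1/p]$ of bounded series is a principal ideal domain. For $0<\rho<1$, the norm $\|\sum a_nT^n\|_\rho=\max|a_n|\rho^n$ on $\RR$ is multiplicative.

Let $\LA(\rho)$ be the space of functions $\sum c_n\binom{z}{n}$ with $|c_n|=O(\rho^n)$. By Amice's theorem \cite{Am64,C10a}, each $\LA_h$ lies in some $\LA(\rho)$, and each $\LA(\rho)$ lies in some $\LA_h$. The pairing
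\[
\Big\langle\sum a_nT^n,\sum c_n\binom{z}{n}\Big\rangle=\sum a_nc_n
\]
identifies $\LA(\rho)$ with the space of linear forms on $\RR$ which are bounded for $\|\cdot\|_\rho$. Thus each $\LA(\rho)$, and their union $\LA$, is an $\RR$-module via $\langle H,Ff\rangle=\langle HF,f\rangle$. Explicitly,
\begin{equation}\label{conv}
(Ff)(x)=\langle F,f(\cdot+x)\rangle.
\end{equation}
So $T$ acts as $u(1)-1$, which shifts Mahler coefficients, and $t$ acts as $d/dz$.

\begin{lemma}\label{div}
\begin{enumerate}
\item[(i)] Every nonzero $F\in\RR$ acts surjectively on each $\LA(\rho)$, and hence on $\LA$.
\item[(ii)] Let $0\neq b\in\EE$. For all $\rho$ close enough to $1$, every $f\in\LA$ with $bf\in\LA(\rho)$ lies in $\LA(\rho)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $f\in\LA(\rho)$. Since $\|\cdot\|_\rho$ is multiplicative, the linear form $HF\mapsto\langle H,f\rangle$ on $F\RR$ is bounded for $\|\cdot\|_\rho$. By Hahn--Banach it extends to some $f_1\in\LA(\rho)$, and then $Ff_1=f$.

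(ii) By Weierstrass preparation, $b$ is a unit times a polynomial. The Mahler coefficients of the functions killed by $b$ therefore satisfy a fixed linear recurrence. So the kernel of $b$ on $\LA$ is finite dimensional, and it lies in $\LA(\rho)$ for $\rho$ close to $1$. Now apply (i).
\end{proof}

\section{The part of $\Pi$ supported on $\Z$}
Let $\Pi^+$ be the closure of $i(\LA\oplus\LA)$ in $\Pi$. It is a unitary representation of $K$. In this section we describe its dual $M=(\Pi^+)^\ast$.

Let $T$ act on $\Pi^+$ as $u(1)-1$. For $v\in\Pi^+$ we have $T^nv\ra0$, by Mahler's theorem applied to $x\mapsto u(x)v$. Hence $\EE$, which is the Iwasawa algebra of $u(\Z)$, acts on $\Pi^+$, and on $M$ by transposition. For $\mu\in M$ put
\[
\mu_\alpha=\sum_{n\geq0}\mu\Big(i_\alpha\binom{z}{n}\Big)T^n,\qquad
\mu_\beta=\sum_{n\geq0}\mu\Big(i_\beta\binom{z}{n}\Big)T^n.
\]
Since $i_\alpha$ is continuous on $\CC^{r_\alpha}$, the $n$-th coefficient of $\mu_\alpha$ is $O((n+1)^{r_\alpha})$, and similarly for $\beta$. In particular $\mu_\alpha,\mu_\beta\in\RR$, and
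\begin{equation}\label{pair}
\mu(i(f,g))=\langle\mu_\alpha,f\rangle+\langle\mu_\beta,g\rangle\qquad(f,g\in\LA).
\end{equation}
The map $\mu\mapsto(\mu_\alpha,\mu_\beta)$ is therefore an $\EE$-linear injection $M\ra(\RR)^2$.

\subsection{A determinant}
For $\mu,\nu\in M$ set
\[
\Delta(\mu,\nu)=\mu_\alpha\nu_\beta-\mu_\beta\nu_\alpha.
\]
Put $\omega=(1+T)^{p^m}-1$ and $\ell=t/\omega\in\RR$. The zeros of $\ell$ are simple. They are the points $\zeta-1$, where $\zeta$ is a $p$-power root of unity with $\zeta^{p^m}\neq1$.

\begin{proposition}\label{bounded}
We have $\Delta(\mu,\nu)\in\ell^{k-1}\EE$ for all $\mu,\nu\in M$.
\end{proposition}
\begin{proof}
Let $\zeta-1$ be a zero of $\ell$, extend scalars to $L(\zeta)$, and put $e(z)=\zeta^z1_{\Z}(z)$. If $z\notin\Z$, the kernel in (\ref{inter}), as a function of $x\in\Z$, is constant on the cosets of $p^m\Z$. The integral of $\zeta^x$ over each such coset is zero. So $I^{\sm}(e)$ is supported on $\Z$. Like $e$, it is multiplied by $\zeta^x$ under $u(x)$ for $x\in\Z$. Hence $I^{\sm}(e)=c_\zeta e$ for some constant $c_\zeta$, and (\ref{compat}) gives
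\[
i_\beta(Pe)=c_\zeta\, i_\alpha(Pe)\qquad\text{whenever }\deg P\leq k-2.
\]
For $F\in\RR$ we have $\langle F,\binom{z}{n}\zeta^{z-n}\rangle=F^{(n)}(\zeta-1)/n!$. Thus $\mu_\beta-c_\zeta\mu_\alpha$ vanishes to order at least $k-1$ at $\zeta-1$. The same holds for $\nu$, and hence for
\[
\Delta(\mu,\nu)=\mu_\alpha(\nu_\beta-c_\zeta\nu_\alpha)-(\mu_\beta-c_\zeta\mu_\alpha)\nu_\alpha.
\]
Therefore $\Delta(\mu,\nu)=\ell^{k-1}b$ with $b\in\RR$.

Now let $\rho_h=p^{-1/p^h}$ for $h\geq0$. Since $n+1\leq p^h(1+n/p^h)$, the bound on the coefficients of $\mu_\alpha$ gives
\[
\|\mu_\alpha\|_{\rho_h}\leq C\sup_n\,(n+1)^{r_\alpha}p^{-n/p^h}=O(p^{hr_\alpha}).
\]
The other three series are bounded in the same way, so $\|\Delta(\mu,\nu)\|_{\rho_h}=O(p^{h(k-1)})$. On the other hand, the coefficient of $T^{p^h}$ in $t$ shows that $\|\ell\|_{\rho_h}\geq\|t\|_{\rho_h}\geq p^{h-1}$. Hence $\|b\|_{\rho_h}$ is bounded independently of $h$, which means that $b\in\EE$.
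\end{proof}

\begin{proposition}\label{nonzero}
The form $\Delta$ is not identically zero.
\end{proposition}
\begin{proof}
Suppose that it is. By Lemma \ref{alg} there is $\mu\in M$ with $\mu_\alpha\neq0$. Put $q=\mu_\beta/\mu_\alpha\in L((T))=L((t))$. Then $\nu_\beta=q\nu_\alpha$ for all $\nu\in M$.

Take $a=1+p^m$ and $\nu=\mu\circ\tau(a)$. We have $\nu_\alpha=\alpha(a)\sigma(\mu_\alpha)$ and $\nu_\beta=\beta(a)\sigma(\mu_\beta)$, where $\sigma$ is the substitution $T\mapsto(1+T)^a-1$, that is, $t\mapsto at$. Since $\alpha(a)=\beta(a)$, we get $\sigma(q)=q$. As $a$ is not a root of unity, $q$ is a constant. By (\ref{pair}) and Hahn--Banach, $i_\beta=q\,i_\alpha$ on $\LA$.

Choose $f\in\LA$ with $i_\beta(f)\neq0$. For any $a\in\Q$ with $|a|\geq1$, the function $f(a\,\cdot)$ again lies in $\LA$, so
\[
\beta(a)^{-1}\tau(a)i_\beta(f)=i_\beta(f(a\,\cdot))=q\,i_\alpha(f(a\,\cdot))=\alpha(a)^{-1}\tau(a)i_\beta(f).
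\]
Thus $\alpha(a)=\beta(a)$ for all such $a$. These elements generate $\Q^\times$, so $\alpha=\beta$, a contradiction.
\end{proof}

\begin{corollary}\label{free}
The $\EE$-module $M$ is free of rank $2$. In particular, $\Pi^+$ is an admissible representation of $K$.
\end{corollary}
\begin{proof}
Choose $\mu,\nu$ with $\Delta(\mu,\nu)\neq0$. They are linearly independent over $\EE$. By Proposition \ref{bounded},
\[
\lambda\longmapsto\ell^{1-k}\big(\Delta(\lambda,\mu),\Delta(\lambda,\nu)\big)
\]
is an $\EE$-linear map $M\ra(\EE)^2$. It is injective because $(\mu_\alpha,\mu_\beta)$ and $(\nu_\alpha,\nu_\beta)$ form a basis of $L((T))^2$. Since $\EE$ is a principal ideal domain, $M$ is free of rank $2$. A fortiori it is finitely generated over the Iwasawa algebra of $K$.
\end{proof}

\subsection{Matrix coefficients}
From now on, fix an $\EE$-basis $\mu,\nu$ of $M$, and put
\begin{equation}\label{X}
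X=\begin{pmatrix}\mu_\alpha&\mu_\beta\\ \nu_\alpha&\nu_\beta\end{pmatrix},\qquad
\det X=\ell^{k-1}b\quad\text{with }0\neq b\in\EE.
\end{equation}
To $v\in\Pi^+$ we attach the following column of continuous functions on $\Z$:
\[
\Phi(v)=\begin{pmatrix}x\mapsto\mu(u(x)v)\\ x\mapsto\nu(u(x)v)\end{pmatrix}.
\]
The map $\Phi$ is injective. Indeed, if $\Phi(v)=0$, then $\mu$ and $\nu$ kill every $T^nv$, so all of $M=\EE\mu+\EE\nu$ kills $v$. By (\ref{conv}) and (\ref{pair}),
\begin{equation}\label{key}
\Phi(i(f,g))=X\begin{pmatrix}f\\ g\end{pmatrix}\qquad(f,g\in\LA).
\end{equation}

\begin{proposition}\label{local}
If $v\in\Pi^+$ and $x\mapsto u(x)v$ is locally analytic on $\Z$, then $v\in i(\LA\oplus\LA)$.
\end{proposition}
\begin{proof}
We have $\Phi(v)\in\LA^2$. Since $X\cdot\mathrm{adj}(X)=\det X$, Lemma \ref{div}(i) shows that $X$ acts surjectively on $\LA^2$. By (\ref{key}) there are $f,g\in\LA$ with $\Phi(v)=\Phi(i(f,g))$, and so $v=i(f,g)$.
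\end{proof}

\section{Computation of the locally analytic vectors}
We now prove the main theorem.

\begin{theorem}\label{main}
For $\alpha\neq\beta$, the map $i$ induces a topological isomorphism
\[
A(\alpha)\oplus_{\pi(\beta)}A(\beta)\stackrel{\sim}{\longrightarrow}\mathrm{B}(V_{\alpha,\beta})_{\an}.
\]
\end{theorem}

\subsection{The image of $i$}
\begin{proposition}\label{surj}
The representation $\Pi$ is admissible, and the image of $i$ is $\Pi_{\an}$.
\end{proposition}
\begin{proof}
Since $\LA$ is dense in $\CC^{r_\alpha}$, we have $i_\alpha(\CC^{r_\alpha})\subset\Pi^+$. By (\ref{decompB}), the sum map
\[
\Pi^+\oplus s\Pi^+\longrightarrow\Pi
\]
is surjective. As $s$ normalizes $K$, this is a map of $K$-representations, and its source is admissible by Corollary \ref{free}. Its target is then admissible too, because $\Pi^\ast$ embeds in the dual of the source and the Iwasawa algebra of $K$ is noetherian.

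By Theorem \ref{ST}, every $v\in\Pi_{\an}$ can be written as $v_1+sv_2$ with $v_1,v_2\in\Pi^+$ locally analytic for $K$. In particular $v_1$ and $v_2$ are locally analytic for $u(\Z)$, so they lie in the image of $i$ by Proposition \ref{local}. This image is $G$-stable, so it contains $v$.
\end{proof}

\subsection{The kernel of $i$}
Call $f\in A(\alpha)$ \emph{regular} if the expansion (\ref{infty}) converges and is valid for all $|z|\geq p$. Equivalently, $f^-=f\cdot1_{\Q\setminus\Z}$ lies in the Banach space $s\LA_0$, whose norm may be taken to be $\max_n|a_n|p^{-n}$. We use the same term in $A(\beta)$. For any $f$, the function $\tau(a)f$ is regular once $|a|$ is large enough.

\begin{lemma}\label{uniform}
There is an integer $h$ with the following property. If $f$ and $g$ are regular and $i(f,g)=0$, then the restrictions to $\Z$ of the derivatives $f^{(k-1)}$ and $g^{(k-1)}$ lie in $\LA_h$.
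\end{lemma}
\begin{proof}
Write $f=f^++f^-$ and $g=g^++g^-$ with $f^+,g^+\in\LA$. Put
\[
v=i(f^+,g^+)=-i(f^-,g^-)\in\Pi^+.
\]
For $x\in p^m\Z$ and $|z|\geq p$, the choice of $m$ gives
\[
f^-(z+x)=\delta_\alpha(z)\sum_{n\geq0}a_nz^{-n}\Big(1+\frac xz\Big)^{k-2-n}
=\sum_{j\geq0}x^j\,\delta_\alpha(z)\sum_{n\geq0}\binom{k-2-n}{j}a_nz^{-n-j}.
\]
The coefficient of $x^j$ lies in $s\LA_0$ and has norm at most $p^{-j}\|f^-\|$. The same computation applies to $g^-$. Hence $x\mapsto u(x)v$ is analytic on $p^m\Z$, and by translation on each of its cosets. Thus $\Phi(v)\in(\LA_m)^2$.

Choose $\rho$ so close to $1$ that $\LA_m\subset\LA(\rho)$ and that Lemma \ref{div}(ii) holds for the element $b$ of (\ref{X}). Then choose $h$ with $\LA(\rho)\subset\LA_h$. These choices do not depend on $(f,g)$. Apply $\omega^{k-1}\mathrm{adj}(X)$ to the identity (\ref{key}) for $(f^+,g^+)$. Since $\omega^{k-1}\det X=bt^{k-1}$, we find that $bt^{k-1}f^+$ and $bt^{k-1}g^+$ lie in $\LA(\rho)$. By Lemma \ref{div}(ii), so do $t^{k-1}f^+=(f^+)^{(k-1)}$ and $t^{k-1}g^+=(g^+)^{(k-1)}$.
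\end{proof}

\begin{proposition}\label{inj}
The kernel of $i$ is $\{(-Ig,g):g\in\pi(\beta)\}$.
\end{proposition}
\begin{proof}
This subspace lies in the kernel by (\ref{compat}). Conversely, suppose that $i(f,g)=0$. Lemma \ref{uniform} applies to $(\tau(a)f,\tau(a)g)$ for all large $|a|$, and shows that $f^{(k-1)}$ is analytic on $ap^h\Z$. Letting $|a|\ra\infty$, we see that the Taylor series $E$ of $f^{(k-1)}$ at $0$ has infinite radius of convergence and represents $f^{(k-1)}$ on all of $\Q$.

Choose $z_0\in\Q$ so large that (\ref{infty}) holds for $|z|\geq|z_0|$. On $z_0(1+p^m\Z)$ we have $\delta_\alpha(z)=\kappa z^{k-2}$ for a constant $\kappa\neq0$. Differentiating (\ref{infty}) on this set gives
\[
E(z)=\kappa\sum_{n\geq k-1}(k-2-n)(k-3-n)\cdots(-n)\,a_nz^{-n-1}.
\]
Both sides are Laurent series converging on the circle $|z|=|z_0|$. A nonzero such series has only finitely many zeros there, so the two series coincide. But the left side contains only nonnegative powers of $z$, and the right side only negative ones. Hence $E=0$ and $a_n=0$ for $n\geq k-1$, which says that $f\in\pi(\alpha)$.

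In the same way $g\in\pi(\beta)$. Now $i_\alpha(f+Ig)=i(f,g)=0$ by (\ref{compat}), and Lemma \ref{alg} gives $f=-Ig$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
By Propositions \ref{surj} and \ref{inj}, the map $i:A(\alpha)\oplus A(\beta)\ra\Pi_{\an}$ is a continuous surjection whose kernel is the subspace defining the amalgamated sum. Its source is of compact type, and so is its target, by Proposition \ref{surj} and Theorem \ref{ST}. A continuous surjection between spaces of compact type is open \cite[\S8]{Sch02}. The theorem follows.\qed

\begin{remark}
Proposition \ref{surj} is trivially true if $\Pi=0$, so it does not depend on Theorem \ref{BB}. Thus both the admissibility of $\Pi$ and the surjectivity in Conjecture \ref{conj} are obtained without Galois representations or $(\varphi,\Gamma)$-modules.
\end{remark}

\begin{remark}
The values of the constants $c_\zeta$ in Proposition \ref{bounded} play no role. They involve Gauss sums, and they encode the Hodge filtration of $V_{\alpha,\beta}$ in \cite[\S5.1]{BB10} and \cite{Liu}. The equality $r_\alpha+r_\beta=k-1$, which says that the central character is unitary, is what makes the series $b$ bounded.
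\end{remark}

\end{document}
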